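# Counting innovations: short proofs of identifiability and maximum likelihood for recursive max-linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gissibl, Klüppelberg and Lauritzen proved that the coefficient matrix of a recursive max-linear model is identifiable, and that the minimum-ratio estimator is a generalized maximum likelihood estimator. We give short, self-contained proofs of both theorems at full strength. Identifiability follows by evaluating one inequality at a unit vector. For the likelihood theorem, we read each structural equation as an equation for its innovation. It has 0, 1 or infinitely many solutions, and comparing these counts gives both the Radon–Nikodym derivative and the maximizer.

## 1. The theorems

Let $D$ be a directed acyclic graph (DAG) on $\{1,\dots,d\}$. Give each edge $k\to i$ a weight $c_{ki}>0$, and put $c_{ki}=0$ for non-edges. The *innovations* $Z_1,\dots,Z_d$ are independent, positive, atom-free random variables, each with support $(0,\infty)$. The recursive max-linear model of [GK] is

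$$X_i=Z_i\vee\max_{k\to i}c_{ki}X_k,\qquad i=1,\dots,d. \tag{1}$$

Here $\vee$ denotes the maximum, and an empty maximum is $0$. Inequalities between vectors or matrices are entrywise.

The weight of a directed path is the product of its edge weights. The *coefficient matrix* $B=(b_{ji})$ records the largest weight of a path from $j$ to $i$, with $b_{ii}=1$, and $b_{ji}=0$ if there is no such path. Call a pair $(j,i)$ with $j\ne i$ *essential* if

$$b_{ji}>\max_{k\ne i,j}b_{jk}b_{ki}.$$

The essential pairs are the edges of the minimum max-linear DAG of [GK].

**Theorem 1 (identifiability; [GKL, Theorems 3.1 and 3.3]).** *The law of $X$ determines $B$, the law of $Z$, and the class of all weighted DAGs that can generate it. Explicitly:*

1. *$b_{ji}=\operatorname{ess\,inf}X_i/X_j$ for all $i,j$.*
2. *With $M_i=\max_{j\ne i}b_{ji}X_j$, for every $s>0$,*
$$\mathbb P(Z_i\le s)=\frac{\mathbb P(X_i\le s)}{\mathbb P(M_i\le s)}.$$
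3. *A DAG with weights $c'$ generates the law of $X$, for some choice of innovations, if and only if $c'_{ji}\le b_{ji}$ for all $j\ne i$, with equality at every essential pair.*

For the second theorem, fix $D$ and the law of $Z$. Let $\mathcal B(D)$ be the set of coefficient matrices arising from positive weights on $D$. The law of $X$ depends on the weights only through $B$ (see §3), and we denote it by $P_B$. The family $(P_B)$ is in general not dominated, so its members are compared in pairs, following Kiefer and Wolfowitz [KW].

Put
$$m_i^B(x)=\max_{k\to i}b_{ki}x_k .$$
For $B,B'\in\mathcal B(D)$, abbreviate $m_i=m_i^B(x)$ and $m'_i=m_i^{B'}(x)$. As in [GKL], partition $(0,\infty)^d$ into

$$
\begin{aligned}
A_0(B,B')&=\{x:\ \text{for some } i,\ \ x_i<m_i\ \text{ or }\ x_i=m'_i>m_i\},\\
A_{1/2}(B,B')&=\{x:\ \text{for every } i,\ \ x_i=m_i=m'_i\ \text{ or }\ x_i>m_i\vee m'_i\},
\end{aligned}
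$$

and the remaining set $A_1(B,B')$. Let $\rho(x,B,B')=a$ on $A_a(B,B')$.

Given observations $x^1,\dots,x^n\in(0,\infty)^d$, a matrix $\widetilde B\in\mathcal B(D)$ is a *generalized maximum likelihood estimate* (GMLE) if

$$\prod_t\rho(x^t,\widetilde B,\widetilde B)\ne0
\quad\text{and}\quad
\prod_t\rho(x^t,B,\widetilde B)\le\prod_t\rho(x^t,\widetilde B,B)\ \ \text{for all }B\in\mathcal B(D). \tag{2}$$

Let $r_{ki}=\min_t x_i^t/x_k^t$, and let $\widehat B\in\mathcal B(D)$ be the coefficient matrix of $D$ with edge weights $r_{ki}$.

**Theorem 2 (maximum likelihood; [GKL, Theorems 4.8 and 4.11]).**

1. *For all $B,B'\in\mathcal B(D)$, the function $\rho(\cdot,B,B')$ is a density of $P_B$ with respect to $P_B+P_{B'}$.*
2. *For every sample, $\widehat B$ is a GMLE.*
3. *For each $i$, the vector $(\widehat b_{ki})_{k\to i}$ is a GMLE for the graph formed by the edges into $i$. For each edge $k\to i$, the number $\widehat b_{ki}$ is the only GMLE for the graph formed by that edge.*

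The notion of GMLE depends on which versions of the densities are chosen. We use exactly the versions of [GKL].

## 2. Previous proofs and what is new

Both theorems are due to Gissibl, Klüppelberg and Lauritzen [GKL]. Theorem 1(3) rests on [GK, Theorems 5.3 and 5.4], and the minimum-ratio estimator goes back to Davis and Resnick [DR].

**Maximum likelihood.** The only proof for general DAGs that I know is the one in [GKL]. Klüppelberg and Lauritzen [KL, Example 7] treat two nodes and refer to [GKL] for the general case. The later papers [BK, AFY] quote the result. Ferry [F] interprets the minimum ratios as a smallest enclosing tropical polytope, which describes the estimator but does not give the density.

The difficult step in [GKL] is to show that $P_B$ and $P_{B'}$ agree on $A_{1/2}$. Their Lemma 4.7 identifies the event $\{X\in A_{1/2}\}$, up to a null set, with

$$\bigcap_i\Big\{\max_{j:\,b_{ji}=b'_{ji}}b_{ji}Z_j>\max_{j:\,b_{ji}\ne b'_{ji}}(b_{ji}\vee b'_{ji})Z_j\Big\}.$$

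Its proof is an induction on the number of nodes. It expands maxima over ancestors, uses an identity from [GK], and discards ties between innovations.

The main new observation is that this event need not be computed. **A point of $A_{1/2}$ is produced by exactly the same innovation vectors in the two models.** This is immediate from the structural equations, and it replaces the whole lemma. The same comparison shows that $\widehat B$ is at least as likely as any feasible competitor at each observation separately. The fixed-point description of $\mathcal B(D)$ and [GKL, Lemma 4.3] are not needed either.

The short arguments for $A_0$ and $A_1$ below are those of [GKL], in new notation. Sets of innovations compatible with an observation were used earlier, for conditional sampling, by Wang and Stoev [WS].

**Identifiability.** The proof in [GKL] first finds all atoms and the support of every ratio $X_i/X_j$, distinguishing cases by ancestry. It then recovers the innovation laws recursively. We replace the first step by one evaluation, with no cases, and the second by a closed formula.

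The gain here is more modest. The evaluation is an elementary form of a known fact of tropical geometry: the inequalities given by a Kleene star are tight (see [AF] and [F, §2.1]). I claim no novelty for the path argument in Theorem 1(3), which is included for completeness. [GKL] also mention an alternative identification of $B$ in [G, Appendix 4.A.1], which I have not examined.

The proofs below use no result from any of these papers.

## 3. Three facts about paths

Number the nodes so that $k\to i$ implies $k<i$. The formulas in the theorems do not depend on this numbering.

**(P1)** An edge is a path, and paths concatenate. Hence $c_{ji}\le b_{ji}$ and $b_{jk}b_{ki}\le b_{ji}$. So any DAG with weights at most $B$ has coefficient matrix at most $B$. In particular, raising each edge weight $c_{ki}$ of $D$ to $b_{ki}$ leaves $B$ unchanged.

**(P2)** If a positive vector $x$ satisfies $x_i\ge c_{ki}x_k$ on every edge, then $x_i\ge b_{ji}x_j$ for all $i,j$. To see this, chain the inequalities along a heaviest path.

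**(P3)** Successive substitution shows that (1), with $z\in[0,\infty)^d$ in place of $Z$, has the unique solution $T^B(z)$, where
$$T^B_i(z)=\max_j b_{ji}z_j .$$
This is a continuous function of $z_1,\dots,z_i$. By (P1) we may use the edge weights $b_{ki}$ in (1), so

$$T^B(z)=x\quad\Longleftrightarrow\quad z_i\vee m_i^B(x)=x_i\ \text{ for all } i. \tag{3}$$

## 4. Proof of Theorem 1

**Part 1.** By (P2), $X_i\ge b_{ji}X_j$. Conversely, suppose $X_i\ge aX_j$ almost surely. Since $Z$ has full support and $T^B$ is continuous, $T_i^B(z)\ge aT_j^B(z)$ for all $z\in[0,\infty)^d$. At the $j$th unit vector $e_j$, this reads $b_{ji}\ge a$.

**Part 2.** We have $m_i^B(X)\le M_i\le X_i$, so $X_i=Z_i\vee M_i$ by (3). Since $M_i$ is a function of $Z_1,\dots,Z_{i-1}$,
$$\mathbb P(X_i\le s)=\mathbb P(Z_i\le s)\,\mathbb P(M_i\le s).$$
The left side equals $\prod_j\mathbb P(b_{ji}Z_j\le s)>0$, so we may divide. By independence, the marginals determine the law of $Z$.

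**Part 3.** By Part 1 and (P3), the weights $c'$ can generate the law of $X$ exactly when their coefficient matrix $B'$ equals $B$.

Suppose $B'=B$. Then $c'\le B$. A path from $j$ to $i$ through another node $k$ has weight at most $b_{jk}b_{ki}$. For an essential pair, the heaviest path must therefore be a single edge, so $c'_{ji}=b_{ji}$.

Conversely, assume the stated conditions. Then $B'\le B$ by (P1). For $j<i$ with $b_{ji}>0$, we show $b'_{ji}\ge b_{ji}$ by induction on $i-j$. If $(j,i)$ is essential, then $b'_{ji}\ge c'_{ji}=b_{ji}$. Otherwise $b_{ji}=b_{jk}b_{ki}$ for some $j<k<i$, and $b'_{ji}\ge b'_{jk}b'_{ki}\ge b_{ji}$. ∎

## 5. Proof of Theorem 2

Fix $x\in(0,\infty)^d$, and read the $i$th equation in (3) as an equation for $z_i>0$. Let $N_i^B(x)$ be its number of solutions:

| Case | Solution set | $N_i^B(x)$ |
|---|---|---|
| $m_i^B(x)>x_i$ | $\varnothing$ | $0$ |
| $m_i^B(x)<x_i$ | $\{x_i\}$ | $1$ |
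| $m_i^B(x)=x_i$ | $(0,x_i]$ | $\infty$ |

For given $x$, the count determines the solution set.

Write $N$ and $N'$ for the vectors of counts under $B$ and $B'$. By the table, $x\in A_0(B,B')$ means that $N_i=0$ or $N_i<N_i'$ for some $i$. Likewise, $x\in A_{1/2}(B,B')$ means that $N=N'\ge1$. Thus

$$\rho(x,B,B')=\begin{cases}
1/2&\text{if } N\ge1\text{ and }N=N',\\
1&\text{if } N\ge1,\ N\ge N'\text{ and }N\ne N',\\
0&\text{otherwise.}
\end{cases} \tag{4}$$

**Part 1.** We check that $P_B=a\,(P_B+P_{B'})$ on each of the three Borel sets $A_a$.

*On $A_{1/2}$ the two measures agree.* At each $x\in A_{1/2}$ the counts agree, so the solution sets agree. By (3), for $z\in(0,\infty)^d$ we have $T^B(z)=x$ if and only if $T^{B'}(z)=x$. Hence $\{T^B(Z)\in H\}=\{T^{B'}(Z)\in H\}$ for every Borel set $H\subseteq A_{1/2}$.

*The set $A_0$ is $P_B$-null.* Let $X=T^B(Z)$. Since $Z_i$ solves the $i$th equation, $N_i(X)\ge1$. If $N_i(X)<N_i'(X)$, then these counts are $1$ and $\infty$, so
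$$Z_i=X_i=m_i^{B'}(X).$$
The right side is a function of $Z_1,\dots,Z_{i-1}$, while $Z_i$ is atom-free and independent of these. So this event has probability zero.

*The set $A_1$ is $P_{B'}$-null.* On $A_1$ we have $N_i'<N_i$ for some $i$. Hence $A_1(B,B')\subseteq A_0(B',B)$, and the preceding paragraph applies.

**Part 2.** Call $B$ *feasible* if $N^B(x^t)\ge1$ for all $t$, or equivalently if $b_{ki}\le r_{ki}$ on every edge. By (4), feasibility is the first condition in (2).

Applying (P1) and (P2) to the weights $r$ gives $r_{ki}\le\widehat b_{ki}\le x_i^t/x_k^t$ for every edge and every $t$. So $\widehat b_{ki}=r_{ki}$ on every edge, and $\widehat B$ is feasible.

Now take any $B\in\mathcal B(D)$. If $B$ is not feasible, then $\prod_t\rho(x^t,B,\widehat B)=0$. If $B$ is feasible, then $m^B(x^t)\le m^{\widehat B}(x^t)\le x^t$, so $1\le N^B(x^t)\le N^{\widehat B}(x^t)$. By (4),

$$\rho(x^t,B,\widehat B)\le\tfrac12\le\rho(x^t,\widehat B,B)\qquad\text{for every }t. \tag{5}$$

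In both cases the second condition in (2) holds.

**Part 3.** Part 2 holds for every DAG and all positive data. Passing to a subgraph does not change the ratios $r_{ki}=\widehat b_{ki}$ on its edges. So both estimates are GMLEs.

For a single edge $k\to i$, identify each matrix with its edge weight and write $r=r_{ki}$. Any GMLE $b$ is feasible, so $b\le r$. Suppose $b<r$. At an observation attaining the minimum ratio, the count at $i$ is $1$ under $b$ and $\infty$ under $r$. By (4) and (5),
$$\prod_t\rho(x^t,b,r)=0<2^{-n}\le\prod_t\rho(x^t,r,b),$$
so $b$ is not a GMLE. ∎

**Remark (hypotheses used).** The proof of Theorem 1 does not use atom-freeness. The proof of Theorem 2(1) uses neither full support nor the max-linear form of $m_i$. Formula (4) therefore gives the density for any two systems
$$X_i=Z_i\vee m_i(X_1,\dots,X_{i-1}),\qquad X'_i=Z_i\vee m'_i(X'_1,\dots,X'_{i-1}),$$
where $m_i,m_i'\ge0$ are Borel functions and the $Z_i$ are independent, positive and atom-free. This includes max-linear models on different DAGs with a common topological order.

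## 6. Exact recovery

For completeness, we also derive the exponential rates stated in [GKL, Proposition 4.5 and §5]. When $D$ is unknown, their estimator $\check B$ has unit diagonal. For $j\ne i$, it sets $\check b_{ji}=r_{ji}$ if the minimum defining $r_{ji}$ is attained at least twice, and $\check b_{ji}=0$ otherwise.

**Corollary.** *For an i.i.d. sample of size $n$ from $P_B$, both $\mathbb P(\widehat B\ne B)$ and $\mathbb P(\check B\ne B)$ tend to zero exponentially fast.*

*Proof.* Fix $j\ne i$ and let $Y=X_i/X_j$, so that $Y\ge b_{ji}$.

Suppose $b_{ji}>0$. For $z$ near $e_j$, the maxima defining $T_i^B(z)$ and $T_j^B(z)$ are both attained at the index $j$. So $p=\mathbb P(Y=b_{ji})>0$. Except with probability $(1-p)^n+np(1-p)^{n-1}$, this value is observed at least twice, and then $\check b_{ji}=r_{ji}=b_{ji}$.

Suppose $b_{ji}=0$. The ratio $Y$ always equals one of the finitely many variables $b_{ki}Z_k/(b_{lj}Z_l)$ with $b_{ki}b_{lj}>0$. Such a variable is a positive constant if $k=l$, and is atom-free otherwise. So $Y$ has no atom in some interval $(0,\varepsilon)$. By Theorem 1(1), $q=\mathbb P(Y<\varepsilon)>0$. Except with probability $(1-q)^n$, the sample minimum lies in this interval. Almost surely there are no ties there, and then $\check b_{ji}=0$.

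Take a union bound over all pairs. If $r_{ki}=b_{ki}$ on every edge, then $\widehat B=B$ by (P1). ∎
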